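\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Ass}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\DIV}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Td}{\mathbb{T}^d}
\newcommand{\eps}{\varepsilon}
\newcommand{\W}{\mathcal{W}_2}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sq}{\mathsf{q}}
\newcommand{\hw}{\widehat{\omega}}
\newcommand{\les}{\lessapprox}
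\newcommand{\diff}{\mathop{}\!\mathrm{d}}

\begin{document}

\title[Beyond first order in the nonlocal-to-local limit]{Beyond first order: sharp rates for the nonlocal approximation of the porous medium equation in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quadratic porous medium equation is the limit of continuity equations whose pressure is the density mollified at scale $\eps$. The numerically conjectured rate $\eps$ in the 2-Wasserstein distance has been established in one dimension, while in higher dimensions the available rate for general solutions is a small power of $\eps$. We prove that the convergence is faster than conjectured. On the torus of any dimension, and up to logarithmic factors, the rate is $\eps^{3/2}$ for bounded data of bounded variation, and it is $\eps^2$ against $C^2$ test functions for bounded $H^1$ data. Both exponents are optimal. Vacuum is allowed, nothing is assumed about the free boundary, and the admissible kernels include the Gaussian and the kernel of Brinkman's law. The main tool is an estimate of the Wasserstein distance in terms of stresses rather than velocities. It also controls the $L^2$ distance, through a nonlinear Hardy inequality which needs only the Aronson--B\'enilan bound.
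\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation} On the torus $\Td=\R^d/\Z^d$, $d\geq1$, we compare the nonlocal equation
\begin{equation}\label{eq:NL}
\partial_t\rho=\DIV(\rho\,\nabla p),\qquad p=\omega_\eps\ast\rho,\qquad \omega_\eps(z)=\eps^{-d}\omega(z/\eps),
\end{equation}
with the quadratic porous medium equation
\begin{equation}\label{eq:PME}
\partial_t\mu=\DIV(\mu\,\nabla\mu)=\tfrac12\Delta\mu^2 .
\end{equation}
Both start from the same bounded probability density $\mu_0$. Functions on $\Td$ are viewed as periodic functions, the convolution is taken over $\R^d$, and a subscript $t$ denotes evaluation at time $t$.

Equation \eqref{eq:NL} is the basis of deterministic particle methods for diffusion \cite{Oel,LM,CCP,BE}. When $\omega-\Delta\omega=\delta_0$, it is Brinkman's law from the theory of tissue growth, and \eqref{eq:PME} is Darcy's law \cite{DDMS,DJK}. Convergence as $\eps\to0$ is well understood, and the question is how fast it occurs. Modulated energy methods, from Oelschl\"ager \cite{Oel} to the recent work of Kim and Park \cite{KP}, give rates if the limit is smooth; see also \cite{ABPR} for a related singular model. Solutions of \eqref{eq:PME} with vacuum are not smooth. They have a corner at a moving free boundary, and for $d\geq2$ the gradient may blow up when a hole closes \cite{Vaz}.

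For such solutions, Amassad and Zhou \cite{AZ} proved $\W(\rho_t,\mu_t)\leq C\eps^r$ with $r<\frac1{d(4k+2)}$, where $\W$ is the 2-Wasserstein distance and $k$ describes the decay of $\hw$. This decay has to be algebraic, which excludes the Gaussian. If $d=1$ and $\omega$ is convex on a half-line, the nonlocal energy is geodesically convex, and this gave the rate $\sqrt\eps$ in \cite{AZ,CEFS}. The simulations in \cite{CEFS} suggested the rate $\eps$. Carrillo, Gwiazda and Skrzeczkowski \cite{CGS} proved it, in the same one-dimensional setting, for Lipschitz data whose second derivative is a measure. Their method bounds $\W$ by the difference of the two velocities evaluated at $\mu$, and then uses the Aronson--B\'enilan estimate.

This method meets two obstacles. The nonlocal energy is not geodesically convex if $d\geq2$ or if $\omega$ is smooth. Moreover, at a moving front the velocity difference $\nabla(\omega_\eps\ast\mu-\mu)$ really has size $\eps$ in $L^2(\mu)$, so it cannot yield more than first order. The purpose of this paper is to remove both obstacles and to find the optimal exponents.

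\subsection{A stability estimate in terms of stresses} We write the perturbed equation as $\partial_tu=\nabla^2:\Sigma=\sum_{i,j}\partial_i\partial_j\Sigma_{ij}$, so that \eqref{eq:PME} corresponds to $\Sigma=\frac12u^2I$. For a symmetric matrix $\Sigma\geq0$ and a number $P>0$, let
$$
\cA(\Sigma,P)=\tr\Sigma+P-(d+1)\,(P\det\Sigma)^{\frac1{d+1}}.
$$
This is the deficit in the arithmetic-geometric mean inequality for $P$ and the eigenvalues of $\Sigma$. It satisfies
\begin{equation}\label{eq:A}
0\leq\cA(\Sigma,P)\leq C_d\min\Big\{\frac{|\Sigma-PI|^2}{P},\ |\Sigma-PI|\Big\}.
\end{equation}
Indeed, one uses Taylor's formula if $|\Sigma-PI|\leq P/2$, and $\cA\leq\tr\Sigma+P$ otherwise. Below, $\int$ and $\iint$ without limits are taken over $\Td$ and $Q_T=(0,T)\times\Td$.

\begin{thm}\label{thm:formula}
Let $\mu$ be a smooth positive solution of \eqref{eq:PME} with unit mass, and let $\Delta\mu_t\geq-K(t)$ with $K\geq0$. Let $u_t$ be smooth positive probability densities solving $\partial_tu=\nabla^2:\Sigma$, where $\Sigma\in L^\infty(0,T;C^2)$ is symmetric and positive semidefinite. Put
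$$
\mathcal E=\W^2(u_0,\mu_0)+2\iint\cA\big(\Sigma,\tfrac12u^2\big).
$$
Then
$$
\sup_{t\leq T}\W^2(u_t,\mu_t)\leq\mathcal E,\qquad\quad \iint|u-\mu|^2\leq C_d\Big(1+\int_0^TK\diff t\Big)\,\mathcal E .
$$
\end{thm}

No derivative of $\Sigma$ appears, and the constants do not depend on the smoothness or the positivity of the solutions. The first inequality refines the classical contraction computation \cite{Otto,BGG}. Pairing a positive tensor with the Hessian of a Brenier potential through the arithmetic-geometric mean inequality is also the mechanism of Serre's compensated integrability \cite{Serre}. The second inequality is the harder one, and it is what allows us to go beyond first order.

\subsection{The main result for the nonlocal-to-local limit}

\begin{Ass}\label{ass:ker}
The kernel $\omega$ and its Fourier transform $\hw$ satisfy:
\begin{enumerate}[label=(K\arabic*)]
\item $\omega\in W^{1,1}(\R^d)$ is a radial probability density, nonincreasing in $|z|$, and $\Delta\omega$ is a finite measure;
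\item either (a) $\hw$ is smooth and $|\nabla^j\hw|\leq C_j\,\hw$ for all $j$, or (b) $\omega$ is the standard Gaussian.
\end{enumerate}
\end{Ass}

Class (a) contains Brinkman's kernel $\hw=(1+|\xi|^2)^{-1}$, which is $\frac12e^{-|z|}$ for $d=1$. It also contains the compactly supported $C^2$ kernels of Wendland \cite{Wen}. For these, $\hw$ is comparable to a power of $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, and the upper bound passes to all derivatives because the support is compact.

By a solution of \eqref{eq:NL} we mean a nonnegative distributional solution $\rho\in L^\infty(Q_T)$ which is weakly continuous in time. No bound uniform in $\eps$ is assumed. For the three kernels just named such solutions exist for all $T$, because the kernel is $C^2$ or, for Brinkman's law, by the maximum principle. By $\mu$ we mean the unique bounded weak solution of \eqref{eq:PME}. For $0<s\leq1$ we set
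$$
[\mu_0]_s=\sup_{h\neq0}|h|^{-s}\|\mu_0(\cdot+h)-\mu_0\|_{L^1},
$$
so that $[\mu_0]_1<\infty$ means $\mu_0\in BV$. Throughout, $0<\eps<1/3$.

\begin{thm}\label{thm:strong}
Let $d\geq1$, let Assumption \ref{ass:ker} hold, and let $\mu_0\in L^\infty(\Td)$ be a probability density with $[\mu_0]_s<\infty$. Then
\begin{equation}\label{eq:strong}
\sup_{t\leq T}\W(\rho_t,\mu_t)+\|p-\mu\|_{L^2(Q_T)}+\eps\,\|\nabla p-\nabla\mu\|_{L^2(Q_T)}\leq C\,\eps^{1+\frac s2}\,|\log\eps|^C,
\end{equation}
where $C$ depends only on $d$, $T$, $\omega$, $s$, $\|\mu_0\|_{L^\infty}$ and $[\mu_0]_s$.

If $\omega$ is of class (a) and $\Delta\mu_0\geq-K_0$ in distributions, the right-hand side can be replaced by $C\eps^{3/2}$, with $C$ depending also on $K_0$.
\end{thm}

We call the situation in the last sentence the \emph{regular case}. There $\|\nabla\mu_0\|_{L^2}^2\leq K_0$, and we take $s=1$. After rescaling, it includes the periodic experiment of \cite{CEFS}, with datum $(1-x^2)_+$ and kernel $\frac12e^{-|z|}$. The linear slope seen in that experiment is therefore not the asymptotic rate of the continuous problem.

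The proof is a feedback argument between two errors: the $L^2$ distance from $\mu$ of a mollification of $\rho$, and the entropy dissipation $G$ of the difference $\rho-\mu$. Theorem \ref{thm:formula} bounds the square of the first by $\eps^2(\eps^s+G)$. Subtracting the entropy identities of the two equations bounds $G$ by the first. Together they give $G\lesssim\eps^s+\sqrt{\eps^sG}$, up to logarithms. Using the convexity of the local energy on a mollification of $\rho$ follows \cite{AZ}, and the entropy identity goes back to \cite{LM}. As in \cite{CGS}, all higher regularity is taken from the limit equation.

\subsection{Second order convergence in a weak norm} An even mollifier is formally accurate to second order. We show that smooth observables keep this accuracy, whatever singularities the free boundary develops. Let $\|f\|_*=\sup\{\int f\zeta:\|\zeta\|_{C^2}\leq1\}$.

\begin{thm}\label{thm:weak}
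Let $d\geq1$, let Assumption \ref{ass:ker} hold, and let $\mu_0\in H^1(\Td)\cap L^\infty(\Td)$ be a probability density. Then
$$
\sup_{t\leq T}\|\rho_t-\mu_t\|_*\leq C\,\eps^2\,|\log\eps|^C,
$$
where $C$ depends only on $d$, $T$, $\omega$, $\|\mu_0\|_{L^\infty}$ and $\|\mu_0\|_{H^1}$.
\end{thm}

\subsection{Optimality} None of the exponents above can be increased.

\begin{thm}\label{thm:sharp}
Let Assumption \ref{ass:ker} hold. The following bounds hold for all small $\eps$, with constants $c,C>0$ independent of $\eps$.
\begin{enumerate}[label=(\roman*)]
\item For each $s\in(0,1]$ there is a datum $\mu_0=2\cdot\mathbf 1_E$ with $[\mu_0]_s<\infty$ such that $\sup_{t\leq T}\W(\rho_t,\mu_t)\geq c\,\eps^{1+s/2}$.
\item If $\mu$ is a planar Barenblatt solution, then
$$
\min\big\{\|p-\mu\|_{L^2(Q_T)},\ \eps\|\nabla p-\nabla\mu\|_{L^2(Q_T)}\big\}\geq c\,\eps^{3/2}|\log\eps|^{-C}.
$$
The logarithm is absent for kernels of class (a).
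\item If $\mu_0=1+\frac12\cos2\pi x_1$, then $\sup_{t\leq T}\|\rho_t-\mu_t\|_*\geq c\,\eps^2$.
\end{enumerate}
\end{thm}

\begin{rem}
The bound in (i) is attained at times of order $\eps^2$. We do not determine the best exponent in $\W$ at a fixed positive time, or for a fixed datum smoother than $BV$. We treat only the torus, and we do not optimize the logarithms. Kernels whose Fourier transform has zeros, such as the tent kernel allowed in \cite{CGS}, are not covered.
\end{rem}

\subsection{Structure of the paper} Theorem \ref{thm:formula} is proved in Section \ref{sec:formula}. Section \ref{sec:stress} studies the stress of \eqref{eq:NL}. Theorems \ref{thm:strong}, \ref{thm:weak} and \ref{thm:sharp} are proved in Sections \ref{sec:strong}, \ref{sec:weak} and \ref{sec:sharp}. The estimates for \eqref{eq:PME} are in Appendix \ref{app}.

We write $A\les B$ for $A\leq CL^CB$. Here $L=1$ in the regular case and $L=|\log\eps|$ otherwise, except that $L=|\log\eps|$ throughout Section \ref{sec:weak}. Fourier series are indexed by $k\in2\pi\Z^d$, and
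\begin{gather*}
|f|_\eps^2=\sum_k|k|^2\,\hw(\eps k)\,|\hat f(k)|^2,\qquad N_\eps(f)^2=\sum_k\min\{\eps|k|,1\}^2\,|k|^2\,\hw(\eps k)\,|\hat f(k)|^2,\\
\cR(f)=\int_0^T\sum_k\min\{\eps|k|,1\}^2\,|k|^2\,|\hat f_t(k)|^2\diff t .
\end{gather*}
Assumption \ref{ass:ker} implies that all derivatives of $\hw$ are bounded and that
\begin{equation}\label{eq:hw}
c\,e^{-|\xi|^2/2}\leq\hw(\xi)\leq\min\{1,C|\xi|^{-2}\},\qquad 1-\hw(\xi)\leq C|\xi|^2 .
\end{equation}

\section{Proof of Theorem \ref{thm:formula}}\label{sec:formula}

\subsection{The convexity gap} Let $\mu,u$ be smooth positive probability densities on $\Td$. By \cite{Cor}, the optimal map from $\mu$ to $u$ is a smooth diffeomorphism $\mathrm{id}+\nabla\varphi_0$, where $\varphi_0$ is periodic and $\nabla^2\varphi_0>-I$. For $\tau\in(0,1]$ put
$$
\varphi_\tau(x)=\min_{y\in\R^d}\Big\{\varphi_0(y)+\frac{|x-y|^2}{2\tau}\Big\},\qquad v_\tau=\nabla\varphi_\tau,\qquad \gamma_\tau=(\mathrm{id}+\tau\nabla\varphi_0)_\#\mu .
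$$
These functions are smooth, and
$$
\partial_\tau\gamma+\DIV(\gamma v)=0,\qquad\partial_\tau\varphi+\tfrac12|v|^2=0,\qquad-\frac I{1-\tau}\leq\nabla^2\varphi_\tau\leq\frac I\tau .
$$
Moreover, $\W^2(u,\mu)=\int\mu|\nabla\varphi_0|^2$. The function
$$
F(\tau)=\frac12\int\gamma_\tau^2=\frac12\int\frac{\mu^2}{\det(I+\tau\nabla^2\varphi_0)}
$$
satisfies
$$
F'=-\frac12\int\gamma_\tau^2\,\Delta\varphi_\tau,\qquad F''=\frac12\int\gamma_\tau^2\big(|\nabla^2\varphi_\tau|^2+(\Delta\varphi_\tau)^2\big).
$$
We define the convexity gap by
$$
\cB(u|\mu)=F(1)-F(0)-F'(0)=\int_0^1(1-\tau)F''(\tau)\diff\tau\geq0.
$$

\subsection{A nonlinear Hardy inequality}

\begin{proposition}\label{prop:hardy}
If $\Delta\mu\geq-K$ with $K\geq0$, then
$$
\|u-\mu\|_{L^2}^2\leq C_d\big(\cB(u|\mu)+K\,\W^2(u,\mu)\big).
$$
\end{proposition}

Under the hypothesis $\nabla^2\mu\geq-KI$ this would follow from Taylor's formula. The point is that a bound on the Laplacian suffices, since this is all that \eqref{eq:PME} provides. For infinitesimal displacements $v$, the statement reduces to the Hardy inequality $\int|\nabla\mu|^2|v|^2\leq4\int\mu^2|\nabla v|^2+2K\int\mu|v|^2$.

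\begin{proof}
Constants depend only on $d$. Write $\cB=\cB(u|\mu)$, $\W=\W(u,\mu)$, $D=4\cB+K\W^2$, and
$$
E(\tau)=\int(\gamma_\tau-\mu)^2,\qquad X(\tau)=\int(\gamma_\tau^2-\mu^2)\Delta\varphi_\tau,\qquad Y(\tau)=\int_0^\tau\!\!\int|\nabla\mu|^2|v_{\tau'}|^2\diff x\diff\tau'.
$$

\underline{Step 1: A short piece of the geodesic.} Let $\tau\leq\frac12$ and
$$
\Psi=\varphi_0-\varphi_\tau=\frac12\int_0^\tau|v_{\tau'}|^2\diff\tau'\geq0.
$$
Inserting $\nabla^2\varphi_0\geq-I$ in the definition of $\varphi_\tau$ gives $\Psi\leq\frac\tau{2(1-\tau)}|\nabla\varphi_0|^2$. Hence $2\int\mu\Psi\leq\W^2$. Since $\int_0^{1/2}F''\leq2\cB$ and $\Delta\mu^2\geq2|\nabla\mu|^2-2K\mu$, we obtain
\begin{equation}\label{eq:Xlow}
X(\tau)=-2\big(F'(\tau)-F'(0)\big)+\int\Psi\,\Delta\mu^2\geq Y(\tau)-D .
\end{equation}
On the other hand, $\gamma^2-\mu^2=2\gamma(\gamma-\mu)-(\gamma-\mu)^2$ and $\Delta\varphi_\tau\geq-2d$, so
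\begin{equation}\label{eq:Xup}
X\leq2F''+(1+2d)E .
\end{equation}
The continuity equation and \eqref{eq:Xlow} give
$$
E'=-X-2\int(\gamma-\mu)\nabla\mu\cdot v\leq D+2\sqrt{E\,Y'} .
$$
Thus $E^*=\max_{[0,\tau]}E$ satisfies $E^*\leq\tau D+2\sqrt{E^*\tau Y(\tau)}$, and so
\begin{equation}\label{eq:E}
E(\tau)\leq2\tau D+4\tau Y(\tau).
\end{equation}
For $\tau\leq\tau_*=(8+16d)^{-1}$, inequalities \eqref{eq:Xlow}--\eqref{eq:E} yield $Y\leq3D+4F''$. As $Y$ is nondecreasing, averaging over $[\tau_*/2,\tau_*]$ shows $Y(\tau_*/2)\leq CD$. Consequently, there is $\tau_0\in[\tau_*/4,\tau_*/2]$ with
\begin{equation}\label{eq:tau0}
E(\tau_0)+Y'(\tau_0)+F''(\tau_0)\leq CD .
\end{equation}

From now on let $\gamma=\gamma_{\tau_0}$, $b=(1-\tau_0)v_{\tau_0}$ and $R=\mathrm{id}+b$. The map $R$ is a monotone diffeomorphism of $\R^d$ which pushes $\gamma$ to $u$. We have $|\nabla b|\leq C$ and $0<J:=\det\nabla R\leq C$. Using $\mu\leq\gamma+|\gamma-\mu|$ and \eqref{eq:tau0}, we see that
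\begin{equation}\label{eq:g}
g=|b|\,|\nabla\mu|+\mu\,|\nabla b|\qquad\text{satisfies}\qquad\|g\|_{L^2}^2\leq CD .
\end{equation}

\underline{Step 2: A pointwise estimate.} Let $\cM$ be the Hardy--Littlewood maximal operator, which is bounded on $L^2(\Td)$. We claim that for $x'=R(x)$,
\begin{equation}\label{eq:pointwise}
|\mu(x')-\mu(x)|\leq C\,\Gamma,\qquad\Gamma:=\cM g(x)+\cM g(x').
\end{equation}
We use two standard inequalities for Lipschitz functions $f$ (see \cite{Haj}):
\begin{gather}
|f(y)-f(a)|\leq C|y-a|\big(\cM|\nabla f|(a)+\cM|\nabla f|(y)\big),\label{eq:max1}\\
\frac1{|B(a,r)|}\int_{B(a,r)}|f-f(a)|\leq Cr\,\cM|\nabla f|(a).\label{eq:max2}
\end{gather}
We may assume $x'\neq x$. Then $b(x)\neq0$, and $b(x')\neq0$ because $R$ is injective. For $a\in\{x,x'\}$ define
$$
f_a(y)=\mu(a)|b(a)|\,\min\Big\{1,\ \Big|\log\frac{\mu(y)}{\mu(a)}\Big|+\Big|\log\frac{|b(y)|}{|b(a)|}\Big|\Big\}.
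$$
Where the minimum is below $1$ we have $\mu(a)|b(a)|\leq3\mu|b|$. Hence $|\nabla f_a|\leq3g$ almost everywhere. Let $\vartheta=\min\{1,|\log(\mu(x)/\mu(x'))|\}$. Since $|x'-x|=|b(x)|$, inequality \eqref{eq:max1} for $f_x$ gives $\vartheta\mu(x)\leq C\Gamma$.

If $|x-x'|\leq32|b(x')|$, the same inequality for $f_{x'}$ gives $\vartheta\mu(x')\leq C\Gamma$. Otherwise put $r=8|b(x')|$ and $\mathbf e=(x-x')/|x-x'|$, so that $|x-x'|>4r$. For $y\in B(x'+r\mathbf e,r/4)$, the unit vector $\mathbf n=(x-y)/|x-y|$ satisfies $\mathbf e\cdot\mathbf n\geq\frac34$, whence $(y-x')\cdot\mathbf n\geq r/2$. Monotonicity of $R$ means $(y+b(y)-x')\cdot\mathbf n\leq0$. Therefore $|b(y)|\geq4|b(x')|$, and $f_{x'}=\mu(x')|b(x')|$ on this ball. Now \eqref{eq:max2} on $B(x',2r)$ gives $\mu(x')\leq C\cM g(x')$.

In both cases $|\mu(x')-\mu(x)|\leq\vartheta\max\{\mu(x),\mu(x')\}\leq C\Gamma$.

\underline{Step 3: Conclusion.} Since $u\circ R=\gamma/J$,
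$$
\frac13\int(u-\mu)^2\leq\int\gamma^2(J^{-1}-1)^2J+\int(\gamma-\mu)^2J+\int(\mu-\mu\circ R)^2J .
$$
The last two terms are at most $CD$, by $J\leq C$, \eqref{eq:tau0}--\eqref{eq:pointwise} and a change of variables. For $0<J\leq C$ we have $(J^{-1}-1)^2J\leq C(J^{-1}-1+\log J)$, and $\log J\leq\DIV b$. The first term is thus bounded by a multiple of
$$
\frac12\int\gamma^2(J^{-1}-1+\DIV b)=F(1)-F(\tau_0)-(1-\tau_0)F'(\tau_0)=\int_{\tau_0}^1(1-\tau)F''\diff\tau\leq\cB.
$$
\end{proof}

\subsection{Proof of Theorem \ref{thm:formula}} The curves $u_t$ and $\mu_t$ are Lipschitz in $L^2$, so $t\mapsto\W^2(u_t,\mu_t)$ is Lipschitz by Kantorovich duality. Fix a time $t$ at which all three are differentiable, and use the notation above for the pair $\mu_t,u_t$. The function $t'\mapsto\frac12\W^2(u_{t'},\mu_{t'})-\int\varphi_1u_{t'}+\int\varphi_0\mu_{t'}$ is nonnegative and vanishes at $t$. Therefore
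$$
\frac{\diff}{\diff t}\frac12\W^2(u_t,\mu_t)=\int\Sigma:\nabla^2\varphi_1+F'(0).
$$
Let $P=\frac12u_t^2$ and let $H=I-\nabla^2\varphi_1>0$, which is the Jacobian matrix of the optimal map from $u_t$ to $\mu_t$. Then $F(1)=\int P$ and $F(0)=\int P/\det H$, so
$$
\frac{\diff}{\diff t}\frac12\W^2(u_t,\mu_t)+\cB(u_t|\mu_t)=\int\Big(\tr\Sigma+P-\Sigma:H-\frac P{\det H}\Big)\leq\int\cA(\Sigma,P).
$$
The last step is the arithmetic-geometric mean inequality for $P/\det H$ and the eigenvalues of $H^{1/2}\Sigma H^{1/2}$, whose product is $P\det\Sigma$. Integration in time bounds both $\sup_t\W^2$ and $2\int_0^T\cB\diff t$ by $\mathcal E$. Proposition \ref{prop:hardy} completes the proof. \qed

\section{The stress of the nonlocal equation}\label{sec:stress}

Let $\Theta(z)=-z\otimes\nabla\omega(z)$. By (K1) it is integrable, even and positive semidefinite, and $\widehat\Theta=\hw I+\xi\otimes\nabla\hw$. The Irving--Kirkwood stress \cite{IK} is the symmetric bilinear map
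$$
S(f,g)(x)=\frac12\int_0^1\!\!\int_{\R^d}\Theta(z)\,f(x+\theta\eps z)\,g\big(x-(1-\theta)\eps z\big)\diff z\diff\theta,\qquad f,g\in L^2(\Td).
$$
On the product in the integrand, $\eps z\cdot\nabla_x$ acts as $\partial_\theta$. It follows that
\begin{equation}\label{eq:IK}
\DIV S(f,f)=f\,\nabla\omega_\eps\ast f .
\end{equation}
We smooth at the scale $\ell=\Lambda\eps$, where $\Lambda=1$ in case (a) and $\Lambda=|\log\eps|^{1/2}$ in case (b). Set
\begin{equation}\label{eq:uSigma}
u=e^{\ell^2\Delta}\rho,\qquad\Sigma(f,g)=e^{\ell^2\Delta}S(f,g),\qquad\Sigma=\Sigma(\rho,\rho).
\end{equation}
If $\rho$ solves \eqref{eq:NL}, then $u>0$, $\Sigma\geq0$ and $\partial_tu=\nabla^2:\Sigma$.

\subsection{A bilinear estimate} Let $\varpi=\hw$ in case (a), and $\varpi=\hw+\eps^{d+4}e^{-|\xi|}$ in case (b). In both cases
\begin{equation}\label{eq:varpi}
|\nabla^j\hw|\leq C_j\Lambda^j\varpi,\qquad|\nabla\varpi|\leq C\Lambda\varpi .
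\end{equation}
For the Gaussian this follows from $|\nabla^j\hw|\leq C_j\langle\xi\rangle^je^{-|\xi|^2/2}$, because $e^{-|\xi|^2/4}\leq\eps^{d+4}$ when $|\xi|\geq2\sqrt{d+4}\,\Lambda$. The weight $\lambda(\xi)=\langle\xi/\Lambda\rangle\,\varpi(\xi/\Lambda)$ is even and satisfies $|\nabla\log\lambda|\leq C$.

For $\alpha\in\Z^d$, let $f^{(\alpha)}$ be the Fourier projection of $f$ onto $\{k:\ell k\in\alpha+[-\frac12,\frac12)^d\}$. With $\kappa(a)=\langle a\rangle^{-d-5}$, define
$$
\sq(f)(x)^2=\sum_\alpha\lambda(\alpha)\int_{\R^d}\kappa(a)\,|f^{(\alpha)}(x+\ell a)|^2\diff a .
$$
Plancherel's identity, together with $|\hat f|\leq\|f\|_{L^1}$ for the second part of $\varpi$, gives
\begin{equation}\label{eq:qnorm}
\|\sq(f)\|_{L^2}^2+\ell^d\|\sq(f)\|_{L^\infty}^2\leq C\sum_k\langle\eps k\rangle\,\hw(\eps k)|\hat f(k)|^2+C\eps^4\|f\|_{L^1}^2 .
\end{equation}

\begin{lem}\label{lem:bilinear}
At every point, $|\Sigma(f,g)|\leq C\Lambda\,\sq(f)\,\sq(g)$.
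\end{lem}

\begin{proof}
We have $\Sigma(e^{ik\cdot x},e^{il\cdot x})=m(\ell k,\ell l)\,e^{i(k+l)\cdot x}$, where
$$
m(\xi,\eta)=\frac12\,e^{-|\xi+\eta|^2}\int_0^1\widehat\Theta\Big(\frac{\theta\xi-(1-\theta)\eta}\Lambda\Big)\diff\theta .
$$
By \eqref{eq:varpi}, the derivatives of order $j$ of $\widehat\Theta(\cdot/\Lambda)$ are bounded by $C_j\Lambda\lambda$. The point $\theta\xi-(1-\theta)\eta$ is within distance $|\xi+\eta|$ of both $\xi$ and $-\eta$. Since $\log\lambda$ is Lipschitz,
$$
|\nabla^jm(\xi,\eta)|\leq C_j\Lambda\,e^{-|\xi+\eta|^2/2}\sqrt{\lambda(\xi)\lambda(\eta)} .
$$
Multiply $m$ by a smooth cutoff which equals $1$ on the unit cube centered at $(\alpha,\beta)$, and write the product as a Fourier integral. Integration by parts bounds its Fourier transform by $C\Lambda c_{\alpha\beta}\,\kappa(a)\kappa(b)$, where $c_{\alpha\beta}=e^{-|\alpha+\beta|^2/4}\sqrt{\lambda(\alpha)\lambda(\beta)}$. Hence
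$$
|\Sigma(f^{(\alpha)},g^{(\beta)})(x)|\leq C\Lambda c_{\alpha\beta}\int_{\R^d}\kappa(a)|f^{(\alpha)}(x+\ell a)|\diff a\int_{\R^d}\kappa(b)|g^{(\beta)}(x+\ell b)|\diff b .
$$
We sum over $\alpha,\beta$ by the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Expansion of the stress} Call a Fourier multiplier $\mathsf a$ \emph{admissible} if
$$
|\mathsf a(k)|\leq Ce^{-\ell^2|k|^2},\qquad|\mathsf a(k)-\mathsf a(0)|\leq C\min\{\ell|k|,1\}.
$$

\begin{proposition}\label{prop:stress}
Let $\rho\in L^2(\Td)$ be a probability density, and let $u,\Sigma$ be given by \eqref{eq:uSigma}. Then
\begin{equation}\label{eq:expansion}
\Sigma=\tfrac12u^2I+u\,\cL\rho+\cQ,\qquad\cL\rho=\eps^2\big(\Delta(\mathsf a_1\rho)\,I+\nabla^2(\mathsf a_2\rho)\big),
\end{equation}
where $\mathsf a_1,\mathsf a_2$ are admissible and, for some function $n$,
\begin{equation}\label{eq:n}
|\cQ|\les\eps^2|\nabla u|^2+n^2,\qquad\|n\|_{L^2}^2+\|\cL\rho\|_{L^2}^2\les\eps^2N_\eps(\rho)^2+\eps^4 .
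\end{equation}
Moreover,
\begin{equation}\label{eq:consistency}
\int\cA\big(\Sigma,\tfrac12u^2\big)\les\eps^2N_\eps(\rho)^2+\eps^4 .
\end{equation}
\end{proposition}

\begin{proof}
Define $\cL\rho=2\Sigma(1,\rho)-uI$. Its symbol is $e^{-\ell^2|k|^2}\int_0^1(\widehat\Theta(\theta\eps k)-I)\diff\theta$. Write $\hw(\xi)=\Omega(|\xi|)$, where $\Omega$ is even and has bounded derivatives of all orders. Then
$$
\widehat\Theta(\xi)-I=|\xi|^2I\int_0^1(1-r)\,\Omega''(r|\xi|)\diff r+\xi\otimes\xi\int_0^1\Omega''(r|\xi|)\diff r .
$$
Both integrals are bounded Lipschitz functions of $\xi$, which gives the stated form of $\cL$.

Since $\Sigma(1,1)=\frac12I$, bilinearity shows that $\cQ(x)=\Sigma(\rho-c,\rho-c)(x)$ with the constant $c=u(x)$. Subtracting a constant affects only the piece $\alpha=0$. Lemma \ref{lem:bilinear} therefore gives the first bound in \eqref{eq:n}, with
\begin{align*}
n(x)^2={}&\int_{\R^d}\kappa(a)\,\big|\rho^{(0)}(x+\ell a)-u(x)-\ell a\cdot\nabla u(x)\big|^2\diff a\\
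&+\sum_{\alpha\neq0}\lambda(\alpha)\int_{\R^d}\kappa(a)\,|\rho^{(\alpha)}(x+\ell a)|^2\diff a .
\end{align*}
The function in the first line is obtained from $\rho$ by a multiplier of modulus at most $C\langle a\rangle^2|\ell k|^2e^{-|\ell k|^2/2}$. The symbols of $\rho\mapsto\cL\rho$ and $\rho\mapsto\eps^2\nabla^2u$ obey the same bound with $a=0$. The function $\kappa\langle a\rangle^4$ is integrable, and by \eqref{eq:hw}
$$
|\ell k|^4e^{-|\ell k|^2}\les\min\{\eps|k|,1\}^2\,|\eps k|^2\,\hw(\eps k).
$$
In the second line $|\ell k|\geq\frac12$, so $\langle\eps k\rangle\les\min\{\eps|k|,1\}^2|\eps k|^2$, and we argue as for \eqref{eq:qnorm}. This proves \eqref{eq:n}, and also $\eps^4\|\nabla^2u\|_{L^2}^2\les\eps^2N_\eps(\rho)^2$.

The function $\Phi(r)=\min\{r^2/u^2,r\}$ satisfies $\Phi(r_1+r_2+r_3)\leq9\sum_i\Phi(r_i)$. Thus \eqref{eq:A}, \eqref{eq:expansion} and \eqref{eq:n} yield
$$
\cA\big(\Sigma,\tfrac12u^2\big)\les|\cL\rho|^2+\eps^4\frac{|\nabla u|^4}{u^2}+n^2 .
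$$
Finally, $\int|\nabla u|^4/u^2=\int u^{-1}\DIV(|\nabla u|^2\nabla u)$, and the Cauchy--Schwarz inequality gives the bound $\int|\nabla u|^4/u^2\leq C\int|\nabla^2u|^2$ of Lions and Villani \cite{LV}. This proves \eqref{eq:consistency}.
\end{proof}

\section{Proof of Theorem \ref{thm:strong}}\label{sec:strong}

Let $\cH(f)=\int f\log f$ and $\cI(f)=\int|\nabla f|^2/f$. Along the heat flow on $\Td$, the derivative of $\cH$ is $-\cI$, the quantity $\cI$ does not increase, and $\W$ is contracted. We also recall that
\begin{equation}\label{eq:HWI}
\cH(f)-\cH(g)\leq\W(f,g)\sqrt{\cI(f)},\qquad\W^2(f,e^{\tau\Delta}f)\leq\tau\big(\cH(f)-\cH(e^{\tau\Delta}f)\big).
\end{equation}
The first is the HWI inequality \cite{OV}. The second is the Benamou--Brenier formula applied to the heat flow.

For fixed $\eps$, both $\nabla p$ and $\Delta p$ are bounded by (K1), so $\nabla p\in L^\infty(0,T;W^{1,q})$ for all $q<\infty$. By the DiPerna--Lions theory \cite{DL}, $\rho$ is renormalized and is transported by the flow of $-\nabla p$. In particular,
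\begin{equation}\label{eq:entropy}
\cH(\rho_t)+\int_0^t|\rho_{t'}|_\eps^2\diff t'=\cH(\mu_0).
\end{equation}

Let $\bar\mu=\mu^\delta$, with $\delta=\eps^3$, be the smooth positive solution from Appendix \ref{app}. Put $\sigma=\eps^s$ and $w=\rho-\bar\mu$, and define
\begin{gather*}
G(t)=\int_0^t|w_{t'}|_\eps^2\diff t',\qquad G=G(T),\qquad Z=\int_0^T\sum_k\hw(\eps k)|\hat w_t(k)|^2\diff t,\\
U=\sup_{t\leq T}\W^2(u_t,\bar\mu_t)+\iint|u-\bar\mu|^2 .
\end{gather*}
By \eqref{eq:entropy}, $G$ is finite. By \eqref{eq:AB} and Lemma \ref{lem:besov}, $\int_0^TK\diff t\les1$ and $\cR(\bar\mu)\les\sigma$.

\medskip
\underline{Step 1: The stability estimate.} Let $\Gamma_\ell$ be the kernel of $e^{\ell^2\Delta}$ on $\R^d$. The measure $\Gamma_\ell(x-y)\mu_0(x)$ induces a coupling of $\mu_0$ and $u_0$. Its symmetric part $\Gamma_\ell(x-y)\min\{\mu_0(x),\mu_0(y)\}$ has equal marginals, so it may be moved to the diagonal. Hence
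$$
\W^2(u_0,\mu_0)\leq\int_{\R^d}\Gamma_\ell(h)\,|h|^2\,\|\mu_0(\cdot+h)-\mu_0\|_{L^1}\diff h\les\eps^2\sigma .
$$
Also $\W^2(\mu_0,\bar\mu_0)\leq C\eps^3$, and
\begin{equation}\label{eq:N}
\int_0^TN_\eps(\rho_t)^2\diff t\leq2G+2\cR(\bar\mu).
\end{equation}
Theorem \ref{thm:formula} and \eqref{eq:consistency} now give $U\les\eps^2(\sigma+G)$.

The frequencies $|k|>1/\ell$ contribute at most $\ell^2G$ to $Z$. For $|k|\leq1/\ell$ we have $|\hat w|\leq3\big(|\hat u-\hat{\bar\mu}|+\ell^2|k|^2|\hat{\bar\mu}|\big)$. Thus $Z\les U+\eps^2(\cR(\bar\mu)+G)$, and
\begin{equation}\label{eq:UZ}
U+Z\les\eps^2(\sigma+G).
\end{equation}

\underline{Step 2: The difference of the entropy identities.} We have $\cH(\bar\mu_t)+\int_0^t\|\nabla\bar\mu\|_{L^2}^2=\cH(\bar\mu_0)$. Let $\langle\cdot,\cdot\rangle_\eps$ be the bilinear form of $|\cdot|_\eps^2$. Subtracting this identity from \eqref{eq:entropy}, we find
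\begin{equation}\label{eq:balance}
\begin{split}
G(t)+\cH(\rho_t)-\cH(u_t)={}&\big[\cH(\mu_0)-\cH(\bar\mu_0)\big]+\big[\cH(\bar\mu_t)-\cH(u_t)\big]\\
&+\int_0^t\big(\|\nabla\bar\mu\|_{L^2}^2-|\bar\mu|_\eps^2\big)\diff t'-2\int_0^t\langle\bar\mu,w\rangle_\eps\diff t' .
\end{split}
\end{equation}
The function $r\log r$ is $\frac12$-H\"older on bounded intervals, so the first term on the right is at most $C\|\mu_0-\bar\mu_0\|_{L^1}^{1/2}\leq C\sigma$. The third is at most $C\cR(\bar\mu)$ by \eqref{eq:hw}. By the Cauchy--Schwarz inequality in Fourier variables, the fourth is at most
$$
2\,\cR(\bar\mu)^{1/2}\big(\eps^{-2}Z+G\big)^{1/2}.
$$

For the second term, put $\vartheta=\cH(\bar\mu_t)-\cH(e^{\eps^2\Delta}\bar\mu_t)$. Then $\eps^2\cI(e^{\eps^2\Delta}\bar\mu_t)\leq\vartheta$, so \eqref{eq:HWI} gives
$$
\cH(\bar\mu_t)-\cH(u_t)\leq\vartheta+\cH(e^{\eps^2\Delta}\bar\mu_t)-\cH(e^{\eps^2\Delta}u_t)\leq\vartheta+\eps^{-1}\sqrt{\vartheta\,U}.
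$$
We claim that $\vartheta\les\sigma$. We have $\delta\leq\bar\mu\leq\|\mu_0\|_{L^\infty}$, and $[\bar\mu_t]_s\leq[\mu_0]_s$ by $L^1$ contraction. Therefore
$$
\vartheta\leq C|\log\eps|\,\|\bar\mu_t-e^{\eps^2\Delta}\bar\mu_t\|_{L^1}\leq C|\log\eps|\,\sigma .
$$
In the regular case we use instead
$$
\vartheta\leq\eps^2\cI(\bar\mu_t)=-\eps^2\int\Delta\bar\mu_t\,\log(\bar\mu_t/\delta)\leq CK_0\,\eps^2|\log\eps|\leq C\eps .
$$
Combining these bounds with \eqref{eq:UZ}, we obtain for every $t\leq T$
\begin{equation}\label{eq:feedback}
G(t)+\cH(\rho_t)-\cH(u_t)\les\sigma+\sqrt{\sigma G}.
\end{equation}

\underline{Step 3: Conclusion.} Since $\cH(\rho_T)\geq\cH(u_T)$ and $G<\infty$, the choice $t=T$ gives $G\les\sigma$. By \eqref{eq:N} and \eqref{eq:UZ},
\begin{equation}\label{eq:closed}
G+\int_0^TN_\eps(\rho_t)^2\diff t\les\eps^s,\qquad U+Z\les\eps^{2+s}.
\end{equation}
We return to \eqref{eq:feedback} at an arbitrary time and use \eqref{eq:HWI} to remove the mollification:
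$$
\W^2(\rho_t,u_t)\leq\ell^2\big(\cH(\rho_t)-\cH(u_t)\big)\les\eps^{2+s}.
$$
Next, $p-\bar\mu=\omega_\eps\ast w+(\omega_\eps\ast\bar\mu-\bar\mu)$, so by \eqref{eq:hw}
$$
\iint|p-\bar\mu|^2+\eps^2\iint|\nabla(p-\bar\mu)|^2\leq2(Z+\eps^2G)+C\eps^2\cR(\bar\mu)\les\eps^{2+s}.
$$
This is \eqref{eq:strong} with $\bar\mu$ in place of $\mu$. By Lemma \ref{lem:approx} with $\delta=\eps^3$, the passage to $\mu$ costs at most $C\eps^{1+s/2}$. \qed

\section{Proof of Theorem \ref{thm:weak}}\label{sec:weak}

We argue by duality, in the manner of Aubin and Nitsche. The terms which are quadratic in the error have size $\eps^3$ by \eqref{eq:closed}. We will show that the Hessian of the dual solution costs only a factor $\eps^{-1}$.

Let $\nu=\mu^\delta$ with $\delta=\eps^2$, so that $\eps^2\leq\nu\leq C$. From \eqref{eq:closed} with $s=1$, \eqref{eq:n} and Lemmas \ref{lem:approx} and \ref{lem:besov}, we have
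\begin{equation}\label{eq:input1}
\iint\big(|u-\nu|^2+n^2+|\cL\rho|^2\big)\les\eps^3,\qquad\int_0^T|\rho_t-\nu_t|_\eps^2\diff t+\cR(\nu)\les\eps .
\end{equation}
For an admissible multiplier, write $\mathsf a\rho-\mathsf a(0)\nu=\mathsf a(\rho-\nu)+(\mathsf a-\mathsf a(0))\nu$. Then \eqref{eq:hw} and \eqref{eq:input1} give
\begin{equation}\label{eq:input2}
\iint|\nabla(\mathsf a\rho)-\mathsf a(0)\nabla\nu|^2\les\eps,\qquad\text{in particular}\qquad\iint|\nabla(u-\nu)|^2\les\eps .
\end{equation}
Fix $t_0\leq T$ and a smooth $\zeta$ with $\|\zeta\|_{C^2}\leq1$. Let $\phi$ be the smooth solution of
$$
\partial_t\phi+\nu\Delta\phi=0\quad\text{on }(0,t_0)\times\Td,\qquad\phi_{t_0}=\zeta .
$$
Then $|\phi|\leq1$. In the rest of this section $\iint$ is taken over $(0,t_0)\times\Td$.

\medskip
\underline{Step 1: Estimates for the dual solution.} The function $\psi=\nu\Delta\phi=-\partial_t\phi$ solves
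$$
\mathcal P\psi:=\partial_t\psi+\nu\Delta\psi-\frac{\partial_t\nu}\nu\,\psi=0 .
$$
Using $\partial_t\nu=\nu\Delta\nu+|\nabla\nu|^2$, we compute $\mathcal P\sqrt\nu=-\frac34\nu^{-1/2}|\nabla\nu|^2\leq0$. The maximum principle, applied backwards in time, gives $|\psi|\leq C\sqrt\nu$. Hence
\begin{equation}\label{eq:D1}
|\Delta\phi|\leq C\nu^{-1/2}\leq C\eps^{-1}.
\end{equation}
Next, $\partial_t\nu\geq-K\nu$ implies
$$
\frac{\diff}{\diff t}\int\frac{\psi^2}\nu=2\int|\nabla\psi|^2+\int\frac{\psi^2}{\nu}\,\frac{\partial_t\nu}{\nu}\geq2\int|\nabla\psi|^2-CK .
$$
Finally, let $h=1+\log(\nu/\eps^2)$, so that $1\leq h\les1$. Bochner's identity \eqref{eq:bochner} with weight $\nu$ gives
$$
\frac{\diff}{\diff t}\frac12\int h|\nabla\phi|^2=\int\nu|\nabla^2\phi|^2+\int\nu(h-1)(\Delta\phi)^2+\frac12\int\frac{|\nabla\nu|^2}\nu|\nabla\phi|^2 .
$$
Integrating the last two displays in time, we obtain
\begin{equation}\label{eq:D2}
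\sup_t\|\nabla\phi_t\|_{L^2}^2+\iint\nu|\nabla^2\phi|^2+\iint|\nabla\psi|^2\les1 .
\end{equation}
By \eqref{eq:L4log}, $\iint|\nabla\nu|^4/\nu\les1$. The Cauchy--Schwarz inequality then yields
\begin{equation}\label{eq:D3}
\iint|\nabla\nu|^2\,|\nabla^2\phi|\les1 .
\end{equation}

The Calder\'on--Zygmund inequality \cite{Stein} and \eqref{eq:D1} give $\|\nabla^2\phi_t\|_{L^q}\leq Cq\,\eps^{-1}$ for $2\leq q<\infty$. Take for $q$ a large multiple of $|\log\eps|$ and apply Chebyshev's inequality. For a sufficiently large constant $C_1$, the set $\mathcal O=\{|\nabla^2\phi|>C_1\eps^{-1}|\log\eps|\}$ then satisfies
\begin{equation}\label{eq:D4}
\sup_t\|\mathbf 1_{\mathcal O}\nabla^2\phi_t\|_{L^4}\leq C\eps^{2d+2}.
\end{equation}
Using \eqref{eq:D3} outside $\mathcal O$, and \eqref{eq:D4} with $\iint|\nabla\nu|^4\les1$ on $\mathcal O$, we get
\begin{equation}\label{eq:D5}
\iint|\nabla\nu|^2\,|\nabla^2\phi|^2\les\eps^{-1}.
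\end{equation}

\underline{Step 2: The error identity.} Let
$$
\cQ'=\Sigma-\tfrac12u^2I-\nu\,\cL\rho=\cQ+(u-\nu)\,\cL\rho .
$$
The equations for $u$, $\nu$ and $\phi$ give
\begin{align*}
\int(u_{t_0}-\nu_{t_0})\zeta={}&\int(u_0-\nu_0)\phi_0+\frac12\iint(u-\nu)^2\Delta\phi\\
&+\iint\cQ':\nabla^2\phi+\iint\nu\,\cL\rho:\nabla^2\phi=:J_1+J_2+J_3+J_4 .
\end{align*}
By \eqref{eq:D2},
$$
|J_1|\leq\ell^2\|\nabla\mu_0\|_{L^2}\|\nabla\phi_0\|_{L^2}+\|\mu_0-\nu_0\|_{L^1}\les\eps^2.
$$
By \eqref{eq:input1} and \eqref{eq:D1}, $|J_2|\les\eps^2$.

\underline{Step 3: The term $J_3$.} By \eqref{eq:n},
$$
|\cQ'|\les\eps^2|\nabla\nu|^2+\big[\eps^2|\nabla(u-\nu)|^2+n^2+|u-\nu|^2+|\cL\rho|^2\big].
$$
The integral of the bracket is $\les\eps^3$ by \eqref{eq:input1} and \eqref{eq:input2}. Together with \eqref{eq:D3}, this shows that the complement of $\mathcal O$ contributes $\les\eps^2$.

On $\mathcal O$ a crude bound is enough. Since $\rho$ has unit mass, $|u|+|\cL\rho|\leq C\eps^{-d}$. Lemma \ref{lem:bilinear} and \eqref{eq:qnorm} give $|\Sigma|\les\eps^{-d}(1+|\rho_t|_\eps^2)$. Hence $\int_0^T\|\cQ'\|_{L^\infty}\diff t\les\eps^{-2d}$ by \eqref{eq:entropy}, and \eqref{eq:D4} shows that $|J_3|\les\eps^2$.

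\underline{Step 4: The term $J_4$.} We integrate by parts once, using the form of $\cL$ in \eqref{eq:expansion}:
$$
J_4=-\eps^2\sum_{j=1,2}\iint\nabla(\mathsf a_j\rho)\cdot V_j,
$$
where $V_1=\nabla\psi$ and
$$
V_2=\DIV(\nu\nabla^2\phi)=\nabla\psi+\nabla^2\phi\,\nabla\nu-\Delta\phi\,\nabla\nu .
$$
By \eqref{eq:D2}, \eqref{eq:D3} and \eqref{eq:D5}, we have $\iint|\nabla\nu||V_j|\les1$ and $\iint|V_j|^2\les\eps^{-1}$. Replacing $\nabla(\mathsf a_j\rho)$ by $\mathsf a_j(0)\nabla\nu$ with the help of \eqref{eq:input2}, we find
$$
|J_4|\les\eps^2\big(1+\eps^{1/2}\eps^{-1/2}\big)\les\eps^2.
$$

\underline{Step 5: Conclusion.} We have $|\int(\rho_{t_0}-u_{t_0})\zeta|\leq\ell^2\|\Delta\zeta\|_{L^\infty}$, and $\|\nu_{t_0}-\mu_{t_0}\|_{L^1}\leq C\eps^2$ by Lemma \ref{lem:approx}. Thus $|\int(\rho_{t_0}-\mu_{t_0})\zeta|\les\eps^2$, uniformly in $t_0$ and $\zeta$. \qed

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

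A planar Barenblatt solution is a function
\begin{equation}\label{eq:barenblatt}
\frac{\big(r(t)^2-(x_1-y)^2\big)_+}{6(t_*+t)},\qquad r(t)=r_*\Big(1+\frac t{t_*}\Big)^{1/3},
\end{equation}
with $r_*,t_*>0$, extended periodically and considered as long as $r(t)<\frac12$.

\medskip
\underline{Proof of (i).} Divide the circle of the variable $x_1$ into consecutive pairs of intervals, both intervals of the $j$-th pair having length $l_j$. Let $E$ be the set where $x_1$ lies in the first interval of some pair. For $s=1$ take a single pair. For $s<1$ take $l_j=cj^{-1/(1-s)}$ with $\sum_jl_j=\frac12$. Then
$$
\|\mu_0(\cdot+h)-\mu_0\|_{L^1}\leq C\sum_j\min\{|h|,l_j\}\leq C|h|^s,
$$
and at least $c\eps^{s-1}$ pairs have $l_j\geq\eps$.

Let $t_*=\tau\eps^2$ with a small constant $\tau\leq\frac14$, and let $r_*=\sqrt{t_*}$. Consider the midpoint $x_*$ of one of these pairs. The solution \eqref{eq:barenblatt} with $y=x_*-r_*$ starts below $\mu_0$, and $r(t_*)>\frac54r_*$. By comparison, $\mu_{t_*}$ has mass at least $cr_*$ in the strip $x_*+r_*/8<x_1<x_*+r_*/4$. This strip is at distance at least $r_*/8$ from $E$.

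On the other hand, (K1) gives $\|\Delta p_t\|_{L^\infty}\leq C\eps^{-2}\|\rho_t\|_{L^\infty}$, so
$$
\|\rho_t\|_{L^\infty}\leq2\exp\Big(C\eps^{-2}\int_0^t\|\rho_{t'}\|_{L^\infty}\diff t'\Big).
$$
For small $\tau$ this implies $\rho\leq4$, and hence $|\nabla p|\leq C/\eps$, up to time $t_*$. So $\rho_{t_*}$ is supported within distance $C\sqrt\tau\,r_*\leq r_*/16$ of $E$. It follows that
$$
\W^2(\rho_{t_*},\mu_{t_*})\geq c\,\eps^{s-1}r_*^3=c\,\tau^{3/2}\eps^{2+s}.
$$

\underline{Proof of (ii).} Here $\Delta\mu_0\geq-1/(3t_*)$, so kernels of class (a) fall under the regular case. For $k=(k_1,0,\dots,0)$,
$$
|\hat\mu_t(k)|=\frac{2\,|\sin(k_1r)-k_1r\cos(k_1r)|}{3(t_*+t)|k_1|^3},\qquad r=r(t).
$$
Since $r'>0$, we have $\int_0^T|\hat\mu_t(k)|^2\diff t\geq c|k|^{-4}$ for all large $k$ of this form. Let $\Pi$ be the Fourier projection onto $A\leq\eps|k|\leq2A$, where $A\geq1$. Then $\iint|\Pi\mu|^2\geq c\eps^3A^{-3}$. By \eqref{eq:hw} and \eqref{eq:closed},
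$$
\iint|\Pi p|^2\leq C\eps^2A^{-4}\int_0^TN_\eps(\rho_t)^2\diff t\leq CL^C\eps^3A^{-4}.
$$
If $A$ is a large multiple of $L^C$, we get $\iint|\Pi(p-\mu)|^2\geq c\eps^3A^{-3}$. This gives both bounds, because $\eps|k|\geq1$ on the range of $\Pi$.

\medskip
\underline{Proof of (iii).} Now $\mu$ is smooth. Let $w=\rho-\mu$ and $\zeta=\cos2\pi x_1$. By \eqref{eq:IK}, and because $\zeta$ is an eigenfunction of $\Delta$,
\begin{align*}
\frac{\diff}{\diff t}\int w\zeta={}&-\int\mu\,\nabla(\omega_\eps\ast\mu-\mu)\cdot\nabla\zeta+\int w\,\big[\omega_\eps\ast\DIV(\mu\nabla\zeta)-\nabla\zeta\cdot\nabla\omega_\eps\ast\mu\big]\\
&+e^{4\pi^2\ell^2}\int\Sigma(w,w):\nabla^2\zeta .
\end{align*}
We have $\omega_\eps\ast\mu-\mu=c_\omega\eps^2\Delta\mu+O(\eps^4)$ in $C^1$, with $c_\omega>0$. Also,
$$
-\int\mu_0\nabla\Delta\mu_0\cdot\nabla\zeta=2\pi^2\int\mu_0|\nabla\zeta|^2>0.
$$
So the first term is at least $c\eps^2$ on a fixed interval $[0,t_1]$. The second is bounded by $C\|w_t\|_*$. By Lemma \ref{lem:bilinear}, \eqref{eq:qnorm}, \eqref{eq:closed} and Lemma \ref{lem:approx}, the third has norm $\les\eps^3$ in $L^1(0,T)$. Integration over $[0,t_1]$ gives $c\eps^2\leq C\sup_t\|w_t\|_*+o(\eps^2)$. \qed

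\appendix
\section{Estimates for the quadratic porous medium equation}\label{app}

Let $M=\|\mu_0\|_{L^\infty}\geq1$. For $0<\delta\leq\frac12$, let $\mu^\delta$ solve \eqref{eq:PME} with datum
$$
\mu^\delta_0=(1-\delta)\,e^{\delta^2\Delta}\mu_0+\delta.
$$
It is smooth, has unit mass, and satisfies $\delta\leq\mu^\delta\leq M$. The function $q=\Delta\mu^\delta$ satisfies $\partial_tq\geq\mu^\delta\Delta q+4\nabla\mu^\delta\cdot\nabla q+q^2$. The maximum principle gives the Aronson--B\'enilan estimate \cite{AB}
\begin{equation}\label{eq:AB}
\Delta\mu^\delta_t\geq-K(t),\qquad K(t)=\frac{K_\delta}{1+K_\delta t},\qquad\int_0^TK\diff t=\log(1+K_\delta T),
\end{equation}
with $K_\delta=CM\delta^{-2}$. If $\Delta\mu_0\geq-K_0$, we take $K_\delta=K_0$ instead.

The next lemma shows that the $L^1$ distance between two data controls the $L^2$ distance between the velocities.

\begin{lem}\label{lem:L1H1}
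Let $\mu,\tilde\mu$ be smooth solutions of \eqref{eq:PME} with values in $[\delta,M]$ and with $\Delta\mu,\Delta\tilde\mu\geq-K(t)$. Then
$$
\iint|\nabla(\mu-\tilde\mu)|^2\leq2\Big(\log\frac M\delta+2\int_0^TK\diff t\Big)\|\mu_0-\tilde\mu_0\|_{L^1}.
$$
\end{lem}

\begin{proof}
Put $w=\mu-\tilde\mu$ and $a=(\mu+\tilde\mu)/2$. Then $\partial_tw=\Delta(aw)$, and Kato's inequality gives $\partial_t|w|\leq\Delta(a|w|)$. In particular, $\|w_t\|_{L^1}$ does not increase. By convexity of the square, $\partial_ta\geq|\nabla a|^2-Ka$. Hence $g=\log(M/a)\geq0$ satisfies $\partial_tg+a\Delta g\leq K-\Delta a$, and
$$
\frac{\diff}{\diff t}\int g|w|+\int|w|(\Delta a+K)\leq2K\|w_0\|_{L^1}.
$$
Now $\Delta w$ is the difference of the nonnegative functions $\Delta\mu+K$ and $\Delta\tilde\mu+K$. So $\int|\nabla w|^2\leq2\int|w|(\Delta a+K)$, and we integrate in time.
\end{proof}

\begin{lem}\label{lem:approx}
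If $[\mu_0]_s<\infty$, then
\begin{gather*}
\sup_t\|\mu_t^\delta-\mu_t\|_{L^1}\leq C\delta^s,\qquad\sup_t\W^2(\mu_t^\delta,\mu_t)\leq C\delta,\\
\iint|\mu^\delta-\mu|^2\leq C\delta^{1+s/2},\qquad\iint|\nabla(\mu^\delta-\mu)|^2\leq C\delta^s|\log\delta| .
\end{gather*}
\end{lem}

\begin{proof}
The first two bounds hold at $t=0$, and \eqref{eq:PME} is a contraction in $L^1$ and in $\W$. The standard $H^{-1}$ estimate \cite{Vaz} gives
$$
\iint|\mu^\delta-\mu|^3\leq\iint(\mu^\delta+\mu)(\mu^\delta-\mu)^2\leq\|\mu_0^\delta-\mu_0\|_{\dot H^{-1}}^2\leq C\delta^2,
$$
and interpolation with $L^1$ yields the third bound. By Lemma \ref{lem:L1H1} and \eqref{eq:AB}, we have $\iint|\nabla(\mu^\delta-\mu^{\delta/2})|^2\leq C\delta^s|\log\delta|$. Summing the square roots along the sequence $2^{-j}\delta$ gives the fourth.
\end{proof}

For smooth periodic functions $f$ and $\phi$, Bochner's identity reads
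\begin{equation}\label{eq:bochner}
\int f\big(|\nabla^2\phi|^2-(\Delta\phi)^2\big)=\frac12\int\Delta f\,|\nabla\phi|^2+\int\Delta\phi\,\nabla f\cdot\nabla\phi .
\end{equation}
We use it to prove a variant of the $L^4$ estimate of David and Perthame \cite{DP}.

\begin{lem}\label{lem:L4}
Let $\mu_0\in H^1$, let $\nu=\mu^\delta$, and let $\chi:[\delta,M]\to[0,1]$ be smooth and nondecreasing. Then
$$
\sup_t\|\nabla\nu_t\|_{L^2}^2+\iint\nu|\nabla^2\nu|^2+\iint\chi'(\nu)|\nabla\nu|^4\leq C\Big(1+\int_0^TK\diff t\Big)\|\nabla\mu_0\|_{L^2}^2 .
$$
\end{lem}

\begin{proof}
By \eqref{eq:bochner} with $f=\phi=\nu$,
$$
\frac{\diff}{\diff t}\frac12\int|\nabla\nu|^2=-\int\nu(\Delta\nu)^2-\int|\nabla\nu|^2\Delta\nu=-\frac13\int\nu(\Delta\nu)^2-\frac23\int\nu|\nabla^2\nu|^2 .
$$
This bounds the first two terms. Now take $\phi=\nu$ and $f=\int_\delta^\nu\chi(r)\diff r$, so that $0\leq f\leq\nu$. We get
\begin{align*}
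\int\chi'(\nu)|\nabla\nu|^4&=2\int f\big(|\nabla^2\nu|^2-(\Delta\nu)^2\big)-3\int\chi(\nu)|\nabla\nu|^2\Delta\nu\\
&\leq2\int\nu|\nabla^2\nu|^2+3K\int|\nabla\nu|^2.\qedhere
\end{align*}
\end{proof}

The choice $\chi(r)=\log(r/\delta)/\log(M/\delta)$ gives
\begin{equation}\label{eq:L4log}
\iint\frac{|\nabla\mu^\delta|^4}{\mu^\delta}\leq C|\log\delta|^2 .
\end{equation}

\begin{lem}\label{lem:besov}
If $[\mu_0]_s<\infty$, then $\cR(\mu^\delta)\leq C\eps^s|\log\delta|$. If $\Delta\mu_0\geq-K_0$, then $\cR(\mu^\delta)\leq C\eps$.
\end{lem}

\begin{proof}
Write $\nu=\mu^\delta$. The average of $|e^{ik\cdot h}-1|^2$ over $|h|\leq\eps$ is at least $c\min\{\eps|k|,1\}^2$. The first claim follows from Lemma \ref{lem:L1H1} applied to $\nu$ and $\nu(\cdot+h)$.

For the second, let $\chi(r)=r/(r+\eps)$ and $f=\int_\delta^\nu\chi(r)\diff r$. Since $(1-\chi)^2=\eps\chi'$,
$$
\int|\nabla(\nu-f)|^2=\eps\int\chi'(\nu)|\nabla\nu|^2=-\eps\int\chi(\nu)\Delta\nu\leq\eps K_0 .
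$$
Since $\chi(r)^2\leq r/\eps$ and $\chi'\leq1/\eps$, Lemma \ref{lem:L4} gives
$$
\iint|\Delta f|^2\leq\frac2\eps\iint\big(\nu(\Delta\nu)^2+\chi'(\nu)|\nabla\nu|^4\big)\leq\frac C\eps .
$$
It remains to note that $\cR(\nu)\leq2\eps^2\iint|\Delta f|^2+2\iint|\nabla(\nu-f)|^2$.
\end{proof}

\end{document}
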